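# Topological tipping points cluster on Cantor sets in noise-driven chaotic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random templex follows the holes of a random attractor through a sequence of snapshots and registers their creation, destruction, splitting and merging as topological tipping points. It has so far been studied by computation at a fixed time step $\Delta$. We determine its behavior as $\Delta\to0$ for every nonexplosive polynomial stochastic differential equation, every ensemble with a density, and every semialgebraic rule for building the cell complexes. All changes of homology and torsion are instantaneous. Their times form the union of a finite set and a set that is either empty or a Cantor set of dimension $1/2$. The number of events, multiplied by $\sqrt\Delta$, converges to an explicit local time. For the Lorenz random attractor (LORA), we prove hypoellipticity and controllability for ensembles of any size. A sharp alternative follows: the number of changes of an invariant stays bounded almost surely if and only if the invariant does not depend on the scale of the point cloud. A fixed sieve that detects holes fails this test. Normalizing each snapshot by its own radius gives a random templex that converges to a finite digraph. Analogous results hold for infinite ensembles.

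> **When many trajectories of a chaotic system share the same noise, they form a cloud whose holes open, close, split and merge. A random templex lists these events by comparing successive snapshots. Does the list settle down when the snapshots are taken closer together? We show that in general it does not. The cloud crosses the boundary between two topologies in the way a Brownian particle crosses a point, so a single apparent transition contains infinitely many. We find the growth law of the list. For the noise-driven Lorenz model, we also identify the reconstructions for which it stays finite.**

## I. Introduction

Chekroun, Simonnet and Ghil [1] computed the sample measures of the Lorenz model with multiplicative noise, whose random attractor is known as LORA. Charó et al. [2] applied Branched Manifold Analysis through Homologies (BraMAH) [3] to its snapshots and reported sharp transitions at discrete times.

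Charó, Ghil and Sciamarella [4] then introduced the random templex, in which a digraph links the holes of successive complexes. They defined topological tipping points (TTPs) as special nodes of this digraph, and found 52 of them in a window of length $0.045$ sampled with $\Delta=0.005$. They left two problems open: to prove that the changes are instantaneous, and to decide whether changes of torsion are equally sudden.

Both problems concern the limit $\Delta\to0$, which, to our knowledge, has not been studied. The recent functorial theory of templexes [5] leaves the noise-driven case aside. Zigzag persistence [6] and the tracking of representative cycles [7] take the sequence of complexes as given. Other work treats the stability of time-dependent Betti numbers under perturbation of the data [8], or their fluctuations in large dynamic random graphs [9].

Here we find the limit and solve both problems. We also show that the tipping times need not be discrete, and we construct a templex for LORA in which they are.

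Several tools are borrowed. The local-time limit for the sign changes of a sampled scalar diffusion is due to Azaïs [10]; see also Jacod [11]. We use the forward–backward martingale decomposition of Lyons and Zheng [12] and the standard methods of geometric control [13]. Finite ensembles are known to be controllable for generic control-linear systems [14]. Hypoellipticity and controllability are also known for a single Lorenz trajectory with additive noise [15]. We need them for arbitrarily many Lorenz trajectories driven by one multiplicative noise.

Section II describes the reconstruction of complexes and the counting of events. Section III contains the general limit theorem, and Sec. IV the results for LORA. Conclusions follow in Sec. V, and three appendices hold the longer calculations.

## II. The deterministic framework

### A. Cell complexes and walls

A cloud of $N$ labeled points in $\mathbb R^d$ is a single point $X\in\mathbb R^D$, with $D=dN$. By a *record* we mean a labeled abstract cell complex, a list of its $\beta_1$ holes, and any finite-precision data used for tracking, such as rounded barycenters.

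**Definition 1.** A **rule** is a map $\mathsf K$ from $\mathbb R^D$ to a finite set of records whose fibers are semialgebraic, that is, described by finitely many polynomial equations and inequalities.

By the Tarski–Seidenberg theorem [16], a procedure defines a rule if it uses a bounded number of arithmetic operations, comparisons and extractions of polynomial roots. This covers box counts, singular values, and Čech and Rips complexes. Any deterministic program that reads coordinates rounded to finitely many values also defines a rule. In particular, a fixed implementation of the sieve and BraMAH construction of [4] does.

**Lemma 1.** *For every rule there are finitely many irreducible real polynomials $P$, no two proportional, such that $\mathsf K$ is locally constant outside the union $\mathcal W$ of their zero sets. If $\mathsf K(\lambda X)=\mathsf K(X)$ for all $\lambda>0$, they can be chosen homogeneous.*

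*Proof.* The union of the boundaries of the fibers is semialgebraic of dimension less than $D$. A nonzero polynomial therefore vanishes on it, and we take its irreducible factors. In the scale-invariant case this union is a cone, so each homogeneous component of the polynomial vanishes on it. Factors of a homogeneous polynomial are homogeneous. ∎

We call the sets $\{P=0\}$ the *walls* of the rule.

### B. Digraphs and event counts

A *tracker* assigns to two records a set of edges from the holes of the first to those of the second. Between equal records, it joins each hole to itself only. A hole with no outgoing edge is destroyed, and one with several splits. A hole with no incoming edge is created, and one with several results from a merging. The TTPs of [4] are the nodes at which these events occur. Each TTP accounts for one or two events.

**Definition 2.** A **counter** is a function $w\ge0$ of two records that vanishes when they are equal. Fix a path $X_t$ and a window $T=[t_1,t_2]$ with $0<t_1<t_2$. For $1/\Delta\in\mathbb N$, put

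$$
M_\Delta=\sum_{j:\,[j\Delta,(j+1)\Delta]\subset T} w\big(\mathsf K(X_{j\Delta}),\mathsf K(X_{(j+1)\Delta})\big).
$$

A time in $T$ is a **tipping time** if each of its neighborhoods contains, for infinitely many $\Delta$, a step with $w>0$.

For example, $w$ may count the events of one type, or indicate a change in a Betti number or a torsion group.

When $\beta_1$ changes during a step, the edges cannot form a perfect matching, so some event occurs. Hence, **however the holes are tracked, the number of TTPs is at least half the number of changes of $\beta_1$.**

## III. The stochastic framework

An ensemble driven by a common noise solves a single equation in $\mathbb R^D$, which we write in Stratonovich form:

$$
\mathrm dX_t=V_0(X_t)\,\mathrm dt+\sum_{k=1}^m V_k(X_t)\circ\mathrm dW^k_t. \tag{1}
$$

The $V_k$ are polynomial vector fields, and they act on functions as derivations. The initial state is independent of the Wiener processes. The noise may be arbitrarily degenerate. Our only assumption is:

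**(H)** The solution does not explode, and $X_{t_0}$ has a density for some $t_0\in[0,t_1)$.

After the fields are cut off outside a large ball, Eq. (1) generates a flow of diffeomorphisms [17]. Thus $X_t$ has a density for all $t\ge t_0$. At any given such time, it almost surely lies on no wall.

**Definition 3.** A wall $\{P=0\}$ is **rough** if $P$ fails to divide $V_kP$ for some $k\ge1$. It is **tangent** if $P$ divides $V_kP$ for all $k\ge1$ but not for $k=0$. Otherwise it is **invariant**.

Write $\Gamma(f)=\sum_{k\ge1}(V_kf)^2$. Let $S$ be the union of the following sets:

- the intersections of two distinct walls;
- $\{P=\Gamma(P)=0\}$, for each rough wall;
- $\{P=V_0P=0\}$, for each tangent wall.

Each lies in the common zero set of two coprime polynomials, so $\dim S\le D-2$. The next lemma is proved in Appendix A.

**Lemma 2.** *Under (H), almost surely $X_t\notin S$ for all $t\in[t_0,t_2]$.*

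Let $p\notin S$ lie on a rough wall. Then $\nabla P(p)\ne0$, and the wall divides a small neighborhood of $p$ into two sides, with records $\mathsf K^-$ and $\mathsf K^+$. The weight

$$
\bar w(p)=w(\mathsf K^-,\mathsf K^+)+w(\mathsf K^+,\mathsf K^-)
$$

is locally constant along the wall. Define

$$
L^P(\mathrm dt)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathbf 1\Big\{|P(X_t)|<\varepsilon\sqrt{\Gamma(P)(X_t)}\Big\}\,\mathrm dt,
$$

$$
\Lambda=\frac1{\sqrt{2\pi}}\sum_{P\ \mathrm{rough}}\int_T\bar w(X_t)\,L^P(\mathrm dt). \tag{2}
$$

The almost sure existence of the weak limits $L^P$ is part of the theorem.

**Theorem 1.** *Assume (H), and fix any rule and any counter.*

*(i) Almost surely, $Z=\{t\in T:X_t\in\mathcal W\}$ is compact and has Hausdorff dimension at most $1/2$. The record, including all homology and torsion groups, is constant on each interval of $T\setminus Z$. Near any time in $Z$, at most two records occur outside $Z$.*

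*(ii) Almost surely, the tipping times form the union of a finite set and a set $\mathcal C$. If $\Lambda=0$, then $\mathcal C$ is empty. If $\Lambda>0$, then $\mathcal C$ is a Cantor set of Hausdorff dimension $1/2$.*

*(iii) As $\Delta\to0$,*

$$
\sqrt\Delta\,M_\Delta\longrightarrow\Lambda\quad\text{in probability}. \tag{3}
$$

*Almost surely, $M_\Delta$ is eventually constant if $\Lambda=0$, and tends to infinity if $\Lambda>0$.*

Part (i) solves the two problems of [4]: changes of homology and of torsion are confined to a closed set of times of zero total duration. The proof reduces the motion across a rough wall to the following scalar case.

**Lemma 3.** *For $t\ge u\ge0$, let $\xi_t$ be a Brownian motion plus the time integral of a bounded progressively measurable process, with an initial value known at time $u$. Let $I\subset(u,\infty)$ be a compact interval.*

*(a) Almost surely, the zero set of $\xi$ has dimension $1/2$ in every open subinterval of $I$ that it meets, and $\xi$ changes sign infinitely often near each zero. Any given time in $I$ is almost surely not a zero.*

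*(b) Almost surely, $(2\varepsilon)^{-1}\mathbf 1\{|\xi_t|<\varepsilon\}\,\mathrm dt$ converges on $I$ to a finite measure $L$ whose support is the zero set.*

*(c) The number of upward sign changes of $(\xi_{j\Delta})$ in $I$, multiplied by $\sqrt\Delta$, converges in probability to $L(I)/\sqrt{2\pi}$. The same holds for downward sign changes.*

*Proof.* For standard Brownian motion, (a) and (b) are classical [18]. By [10,11], the total number of its sign changes, multiplied by $\sqrt\Delta$, converges in probability to $\sqrt{2/\pi}\,L(I)$. Upward and downward changes alternate, which gives (c).

In general, Girsanov's theorem makes $\xi$ a Brownian motion started at $\xi_u$ under an equivalent probability. Its value at the left end of $I$ then has a density. The law of $\xi|_I$ is therefore absolutely continuous with respect to that of standard Brownian motion on $I$. Absolute continuity preserves almost sure statements and convergence in probability. ∎

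*Proof of Theorem 1.*

*Step 1: tangent and invariant walls.* Here $V_kP=c_kP$ for $k\ge1$, with polynomials $c_k$. Put

$$
G_t=\exp\Big(-\sum_{k\ge1}\int_{t_0}^tc_k(X)\circ\mathrm dW^k\Big)>0.
$$

By the chain rule, $G_tP(X_t)$ is continuously differentiable, with derivative $G_t\,V_0P(X_t)$.

For an invariant wall, this function solves a homogeneous linear equation and is nonzero at $t_0$, so it never vanishes. For a tangent wall, its zeros are simple by Lemma 2, so there are finitely many in $T$. Almost surely none of them is rational. For small $\Delta$, each is therefore detected in exactly one step, with a contribution that does not depend on $\Delta$.

*Step 2: rough walls.* Near a point $p\notin S$ of a rough wall, consider the Cauchy problem

$$
\Gamma(\xi)=1,\qquad \xi=0\ \text{ and }\ \nabla\xi=\nabla P/\sqrt{\Gamma(P)}\ \text{ on the wall}.
$$

It is noncharacteristic, because $\sum_{k\ge1}(V_k\xi)(V_kP)=\sqrt{\Gamma(P)}\ne0$ on the wall. The method of characteristics gives a smooth local solution [19, Sec. 3.2]. The ratio of $\xi$ to $P/\sqrt{\Gamma(P)}$ extends smoothly across the wall, where it equals $1$.

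Choose a neighborhood $U$ of $p$ that is relatively compact in the domain of $\xi$, meets no other wall, has two connected sides, and is small enough that this ratio is at least $1/2$. Call $U$ a *chart*.

While $X_t\in U$, the martingale part of $\xi(X_t)$ has quadratic variation $\Gamma(\xi)\,\mathrm dt=\mathrm dt$, and the drift is bounded. Start this process at a fixed time $u$, and continue it with the increments of $W^1$ once $X$ leaves $U$. If $X_u\notin U$, use these increments from the start. By Lévy's characterization, the resulting process satisfies the hypotheses of Lemma 3.

Let $I\subset(u,t_2]$ be a compact interval, and consider the event that $X$ stays in $U$ from time $u$ to the end of $I$. On this event, the sampled record changes from $\mathsf K^-$ to $\mathsf K^+$ at the upward sign changes of $\xi$, and back at the downward ones. Since the ratio above tends to $1$ at the wall, $L=L^P$ on $I$. The contribution of $I$ to $\sqrt\Delta\,M_\Delta$ therefore converges in probability, on this event, to $\bar w(p)L^P(I)/\sqrt{2\pi}$.

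*Step 3: patching.* Cover $\mathbb R^D\setminus S$ by countably many charts and the complement of the rough walls. By Lemma 2 and compactness, almost every path admits a division of $T$ into equal intervals such that each interval, slightly extended to a rational time on its left, is mapped into one member of the cover.

There are countably many choices of division, extensions and members. On the event belonging to one choice, add up the limits from Steps 1 and 2. The division points are almost surely outside $Z$, so the steps that straddle them eventually contribute nothing. The union of these events has probability one, which proves Eq. (3).

The same division shows that $Z$ is the union of a finite set and finitely many zero sets of the kind in Lemma 3. This proves (i).

Let $\mathcal C$ be the union of those zero sets for which $\bar w>0$. By Lemma 3(a), each point of $\mathcal C$ is a tipping time, and Step 1 accounts for all the others. If $\mathcal C$ is nonempty, it is compact, perfect and of dimension $1/2$, hence a Cantor set. By Lemma 3(b), it is nonempty exactly when $\Lambda>0$. In that case, fine grids detect arbitrarily many sign changes, so $M_\Delta\to\infty$. Otherwise only the crossings of Step 1 contribute for small $\Delta$. ∎

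## IV. Topological Tipping Points (TTPs) of LORA

### A. Which clouds can occur?

The model of [1] is the Itô system

$$
\begin{aligned}
\mathrm dx&=s(y-x)\,\mathrm dt+\sigma x\,\mathrm dW_t,\\
\mathrm dy&=(rx-y-xz)\,\mathrm dt+\sigma y\,\mathrm dW_t,\\
\mathrm dz&=(xy-bz)\,\mathrm dt+\sigma z\,\mathrm dW_t.
\end{aligned} \tag{4}
$$

We take $(s,r,b)=(10,28,8/3)$ and any $\sigma>0$. Let $A$ be the linear part of the drift, $B=(0,-xz,xy)$ its quadratic part, and $E=(x,y,z)$. The same letters denote these fields acting simultaneously on $N$ points. Then $V_0=A+B-\sigma^2E/2$ and $V_1=\sigma E$.

A polynomial $P$ divides $EP$ exactly when it is homogeneous. **The rough walls of LORA are thus those given by inhomogeneous polynomials.**

A standard substitution turns Eq. (4) into an ordinary differential equation:

$$
X_t=e^{h_t}Y_t,\qquad h_t=\sigma W_t-\sigma^2t/2,\qquad \dot Y=AY+e^{h_t}B(Y). \tag{5}
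$$

Since $Y\cdot B(Y)=0$, solutions do not explode in either time direction. The solution map $\varphi_t$ is a diffeomorphism of $\mathbb R^3$ and depends continuously on the path $h$. In particular, the exact attractor has the same topology at all times. TTPs belong to its description at finite resolution.

The map $\varphi_t$ preserves the $z$-axis and commutes with the symmetry $(x,y,z)\mapsto(-x,-y,z)$. Let $\mathcal G_N$ be the invariant open set of clouds with no point on the $z$-axis and no two points equal or symmetric. Let $q_*\approx0.458$ be the positive root of $rq^2+(s-1)q-s=0$, and put

$$
\Omega=\Big\{(x,y,z):|x|<q_*\sqrt{y^2+z^2}\Big\}.
$$

**Proposition 1.** *Let $N\ge1$.*

*(a) The $N$-point motion has smooth transition densities on $\mathcal G_N$.*

*(b) For every noise path and every $t\ge0$, $\varphi_t(\Omega)\subset\Omega$.*

*(c) For every initial law on $\mathcal G_N$ and every $p\in\Omega^N$, the cloud $p$ belongs to the support of the law of $X_t$ for all sufficiently large $t$.*

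The proof is in Appendix B. A single scalar noise can therefore bring an ensemble close to any prescribed shape in $\Omega$. We draw two consequences.

First, call an initial ensemble *admissible* if it is independent of the future noise and has no point on the $z$-axis, except possibly at the origin. **Theorem 1 applies to every admissible ensemble**, including deterministic ones. To see this, condition on which points are equal, symmetric or at the origin. Discard those at the origin and keep one representative of each remaining class. The rule is semialgebraic in the representatives, and Proposition 1(a) gives (H) for them.

Second, let $\mu_t$ be the sample measure obtained by pullback from a stationary law of Eq. (4). It depends only on the past noise, is transported by the flow, and is carried by the compact random attractor [1]. Independent draws from $\mu_0$ are admissible, since all trajectories on the $z$-axis tend to the origin.

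Call the sample measure *diffuse* if it almost surely has no atoms. In that case, $\pi_N=\mathbb E\,\mu_0^{\otimes N}$ is a stationary law on $\mathcal G_N$. By (a), the process is strong Feller, so distinct ergodic laws have disjoint supports in $\mathcal G_N$. By (c), all these supports contain $\Omega^N\cap\mathcal G_N$. Hence $\pi_N$ is the unique stationary law on $\mathcal G_N$, and it is ergodic. By (b), it gives full mass to $\Omega^N$.

### B. The role of scale

**Definition 4.** A function $f$ of the record, such as a Betti number or a torsion group, is **scale-free** if, for each $\lambda>0$,

$$
f(\mathsf K(\lambda X))=f(\mathsf K(X))\quad\text{for almost every }X\in\Omega^N.
$$

**Theorem 2.** *Let $w$ count the changes of $f$.*

*(i) Suppose $f$ is not scale-free. For every initial law on $\mathcal G_N$, we have $\mathbb P(\Lambda>0)>0$ in every window that starts late enough, however short it is. For an ensemble drawn from a diffuse sample measure, this holds in every window, and almost surely $\liminf_{t_2\to\infty}\Lambda/t_2>0$.*

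*(ii) Suppose $f$ is scale-free. For every initial law on $\mathcal G_N\cap\Omega^N$ and every window, $M_\Delta$ is almost surely eventually constant.*

*Proof.* We first claim that $f$ fails to be scale-free exactly when some rough wall contains a point $p\in\Omega^N\setminus S$ with $\bar w(p)>0$.

At such a point $EP(p)\ne0$. For small $\varepsilon$, the clouds $e^{-\varepsilon}p$ and $e^\varepsilon p$ lie on opposite sides of the wall. Definition 4 therefore fails on an open set, with $\lambda=e^{2\varepsilon}$.

Conversely, suppose that it fails for some $\lambda$ on a set of positive volume. The cone over $S$ has dimension at most $D-1$. We can thus choose $X$ in this set so that its ray misses $S$ and neither $X$ nor $\lambda X$ is on a wall. The ray then misses all homogeneous walls. The segment from $X$ to $\lambda X$ meets the rough walls in finitely many points, and $f$ changes at one of them. This proves the claim.

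Part (ii) now follows from Proposition 1(b) and Theorem 1.

For (i), take such a point $p$ and a chart $U$ containing $e^vp$ for $|v|\le2\varepsilon$. By Proposition 1(c), if $t_1$ is large, $X_{t_1}$ falls in any given neighborhood of $p$ with positive probability. Independently, and with positive probability, $h_t-h_{t_1}$ visits both $-\varepsilon$ and $\varepsilon$ within any prescribed short time, without leaving $(-2\varepsilon,2\varepsilon)$.

Restart Eq. (5) at $t_1$. If the neighborhood and the time are small enough, $Y$ stays so close to $p$ that $X$ crosses the wall inside $U$. Thus $\mathcal C\ne\emptyset$ with positive probability.

In the diffuse case, stationarity extends this conclusion to all windows. The last assertion follows from the ergodic theorem, since $\Lambda$ is nonnegative and additive over windows. ∎

The procedure of [4] begins with a *fixed sieve*. It retains a point only if its box, in a fixed grid of the $(y,z)$-plane, contains more than $n\ge1$ projected points.

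**Corollary 1.** *Suppose that a rule begins with a fixed sieve, finds no hole when no point is retained, and finds a hole on some subset of $\Omega^N$ of positive volume. Then $\beta_1$ is not scale-free. In the setting of Theorem 2(i), whatever the tracking method, the number of TTPs is at least $M_\Delta/2$, where $\sqrt\Delta\,M_\Delta\to\Lambda$ in probability and $\mathbb P(\Lambda>0)>0$.*

*Proof.* Almost every cloud has distinct projected points. All sufficiently large dilations put them in different boxes, so that nothing is retained. Hence a single $\lambda$ changes $\beta_1$ on a set of positive volume. The rest follows from Theorems 1 and 2 and Sec. II B. ∎

For a fully explicit example, let the complex be the union of the closed retained boxes in a finite rectangular grid. Its holes are the bounded components of its complement. Let the tracker join two holes when they overlap.

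**Corollary 2.** *For this box complex, suppose that the grid contains a $3\times5$ block and that $N\ge13(n+1)$. Then the conclusions of Theorem 2(i) hold separately for creations, destructions, splittings and mergings. Moreover,*

$$
\Lambda_{\rm creation}=\Lambda_{\rm destruction},\qquad \Lambda_{\rm splitting}=\Lambda_{\rm merging}.
$$

*Proof.* Put $n$ points inside the central box of the block and $n+1$ inside each of its twelve outer boxes. Put one more point on an edge between the central box and an outer one, and any surplus in the outer boxes. There are two such edges, so we can choose one that is not on a coordinate axis. The corresponding wall is $y_i=a$ or $z_i=a$ with $a\ne0$, and it is rough.

Take all $x_i$ small, and perturb the cloud within this wall so that it lies in $\Omega^N\setminus S$. Crossing the wall splits one hole into two, and crossing back merges them. With a $3\times3$ block, the same construction destroys or creates a hole. The proof of Theorem 2(i) applies to each of these points.

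Finally, reversing a step exchanges creation with destruction and splitting with merging. The corresponding weights $\bar w$ are therefore equal. ∎

### C. A convergent random templex

Let $R(X)=|X|/\sqrt N$ be the root-mean-square distance of the cloud from the origin, and fix a reference length $R_0$.

**Definition 5.** The **normalized random templex** is the one built with the rule

$$
\mathsf K^\circ(X)=\mathsf K\big(R_0X/R(X)\big),\qquad \mathsf K^\circ(0)=\mathsf K(0).
$$

The normalization uses only the snapshot. It requires no knowledge of $\sigma$ or of the noise path.

**Theorem 3.** *For every rule, tracker and admissible ensemble, almost surely $\mathsf K^\circ(X_t)$ changes at only finitely many times in $T$. After the steps between equal records are contracted, the normalized templex has the same complexes and the same finite digraph for all sufficiently small $\Delta$. Each of its TTPs is located to within $\Delta$ of the exact time.*

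*Proof.* The rule $\mathsf K^\circ$ is semialgebraic and scale-invariant, and it remains so after the reduction to representatives in Sec. IV A. By Lemma 1, its walls can be chosen homogeneous, so none is rough. Step 1 in the proof of Theorem 1 shows that $Z$ is finite. Almost surely, it contains neither a rational time nor an endpoint of $T$.

Once $\Delta$ is smaller than the length of every interval of $T\setminus Z$, each of these intervals is sampled. After repetitions are deleted, the sequence of records no longer depends on $\Delta$, and it determines the digraph. ∎

Normalization does not remove all TTPs. Suppose that $\beta_1\circ\mathsf K^\circ$ is not almost everywhere constant on $\Omega^N$. By ergodicity, it then changes infinitely often as $t\to\infty$ for an ensemble drawn from a diffuse sample measure.

### D. Infinite ensembles

Is the divergence caused only by individual points crossing the edges of boxes? It is not: it persists for an infinite ensemble observed through a smooth kernel.

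Let $\mu_0\ne\delta_0$ be a compactly supported probability measure on $\mathbb R^3$, possibly random but independent of the future noise. Let $\mu_t$ be its image under $\varphi_t$. Take a finite rectangular grid whose box centers $p_j$ have distinct distances from the origin, as they do for almost every position of the grid. For a width $\delta>0$, put

$$
\psi_j=e^{-|(y,z)-p_j|^2/\delta^2},\qquad m_j(t)=\int\psi_j\,\mathrm d\mu_t.
$$

The complex is the union of the closed boxes with $m_j(t)>c$. Let $Z$ be the set of times at which some $m_j$ equals $c$.

**Theorem 4.** *For almost every threshold $c$, the following hold.*

*(i) The conclusions of Theorem 1 are valid, and there are no isolated tipping times. In Eq. (2), the sum runs over the boxes, $\bar w$ is the weight of adding and removing box $j$, and*

$$
L^j(\mathrm dt)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathbf 1\Big\{|m_j(t)-c|<\varepsilon\sigma\Big|\int E\psi_j\,\mathrm d\mu_t\Big|\Big\}\,\mathrm dt.
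$$

*(ii) If each $\mu_t$ is first dilated to have root-mean-square radius $R_0$, the complex almost surely changes only finitely often in $T$.*

*(iii) Let $\mu_0$ have a density or be a diffuse sample measure. Suppose that the sieve, applied to the uniform measure on some circle about the origin of the $(y,z)$-plane, finds a hole and has no $m_j$ equal to $c$. Then, without normalization, the changes of $\beta_1$ have $\mathbb P(\Lambda>0)>0$ in every window that starts late enough.*

The proof is in Appendix C. The hypothesis in (iii) asks only that the sieve can recognize a ring. By (i), almost surely, whenever two snapshots have different Betti numbers, there is a Cantor set of tipping times between them.

## V. Concluding remarks

### A. Summary

In Sec. III, we proved that the changes recorded by a random templex are instantaneous, for torsion as well as for homology. A wall to which the noise is tangent is crossed finitely often. A wall that the noise can cross, if met at all, is met on a Cantor set of times. The number of recorded events then obeys Eq. (3).

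In Sec. IV, we showed that both cases occur for LORA and that dependence on scale decides between them. With a fixed sieve, the count of TTPs depends on the sampling rate: when $\Lambda>0$, dividing $\Delta$ by four asymptotically doubles the number of events. The normalized templex has a limit that is independent of the sampling rate.

### B. Discussion

The results concern exact solutions of the stochastic equation, and they are asymptotic. They do not say whether the step $\Delta=0.005$ used in [4] is already in the limiting regime, and they do not dispute the differences between snapshots found there. The normalized templex still depends on the spatial resolution and on $N$.

The statements about long-time behavior assume a diffuse sample measure, as does Theorem 4(iii) when it is applied to a sample measure. The computations of [1] support this property, but we have not proved it. The other results do not need it.

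Theorem 1 also gives a criterion for other models, including those with several noise sources. The list of TTPs is finite whenever every noise field is tangent to the walls of the reconstruction. For LORA, one normalization achieves this.

## Data availability

No data were generated and no simulations were performed.

## Appendix A: Avoiding sets of codimension two

We prove Lemma 2, taking $t_0=0$. The set $S$ is a countable union of compact sets $S_0$, each contained in the zero set of two coordinates of a smooth chart. Logarithmic cutoffs in these two coordinates give functions $f_n\in C_c^\infty$ with

$$
f_n=1\ \text{on }S_0,\qquad \int\big(f_n^2+|\nabla f_n|^2\big)\to0.
$$

Since the solution does not explode, we may cut off the fields smoothly so that they vanish outside a large ball. The flow then consists of diffeomorphisms of this ball.

Let $\mathbb Q$ be the law under which $X_0$ is uniform in the ball and independent of the noise. By (H), it suffices to show that $S_0$ is avoided $\mathbb Q$-almost surely. Let $\hat{\mathbb Q}$ be the law under which $X_{t_2}$ is uniform and independent of the noise. The two laws are equivalent.

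Under $\hat{\mathbb Q}$, the process $\hat X_t=X_{t_2-t}$ solves Eq. (1) with $V_0$ replaced by $-V_0$, driven by $W_{t_2-t}-W_{t_2}$ [17]. Under $\mathbb Q$, the density of $X_t$ is proportional to the expected Jacobian determinant of the inverse flow. By Liouville's formula, this density is bounded uniformly for $t\le t_2$. The same holds for $\hat X_t$ under $\hat{\mathbb Q}$.

Put $\mathcal L^\pm=\pm V_0+\frac12\sum_{k\ge1}V_k^2$, and define

$$
\mathcal M_t=f_n(X_t)-f_n(X_0)-\int_0^t\mathcal L^+f_n(X_u)\,\mathrm du.
$$

Define $\hat{\mathcal M}$ in the same way from $\hat X$ and $\mathcal L^-$. These are martingales under $\mathbb Q$ and $\hat{\mathbb Q}$, respectively. By Doob's inequality and the density bounds, the mean square of the supremum of each is at most $C\int|\nabla f_n|^2$.

The second-order terms cancel in the identity

$$
f_n(X_t)=f_n(X_0)+\tfrac12\mathcal M_t-\tfrac12\big(\hat{\mathcal M}_{t_2}-\hat{\mathcal M}_{t_2-t}\big)+\int_0^tV_0f_n(X_u)\,\mathrm du.
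$$

Every term on the right tends to zero in $\mathbb Q$-probability, uniformly in $t$. For the term in $\hat{\mathcal M}$, we use the equivalence of the two laws. But $\sup_tf_n(X_t)\ge1$ on the event that $X$ meets $S_0$. That event therefore has probability zero. ∎

## Appendix B: Brackets and controls for Lorenz ensembles

We prove Proposition 1. Write $(y,z)=\rho(\cos\theta,\sin\theta)$. Then $B=x\,\partial_\theta$, so its flow $e^{\tau B}$ rotates each point about the $x$-axis by the angle $\tau x$. The components of $A$ are

$$
\begin{aligned}
A^x&=s(\rho\cos\theta-x),\\
A^\rho&=rx\cos\theta-b\rho+(b-1)\rho\cos^2\theta,\\
A^\theta&=(1-b)\sin\theta\cos\theta-(rx/\rho)\sin\theta.
\end{aligned} \tag{B1}
$$

**Part (a).** Let $\mathfrak I$ be the ideal generated by $E$ in the Lie algebra generated by $V_0$ and $E$. It contains $[E,V_0]=B$, and so the algebra contains $A$. The parabolic Hörmander condition states that $\mathfrak I$ spans the tangent space at every point. It implies that the transition probabilities have smooth densities [20].

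The fields are analytic. Hence the orbits of the group generated by the flows of $A$, $B$ and $E$ are connected analytic manifolds, and the rank of $\mathfrak I$ is constant on each [13]. It suffices to check the condition at one point of each orbit in $\mathcal G_N$.

An identity that holds on an orbit can be differentiated along $A$ and $B$. Also, a product of polynomials vanishes identically on an orbit only if one factor does.

If either $x_i$ or $y_i$ vanished identically, applying $A$ would show that the other does too. This is excluded in $\mathcal G_N$. Suppose next that $x_i\equiv\lambda x_j$, with $i\ne j$ and $\lambda\ne0$. Applying $A$ gives $y_i\equiv\lambda y_j$. Applying $B$ to this gives $z_i\equiv z_j$. Applying $B$ again gives $\lambda^2=1$. The two points are then equal or symmetric, which is also excluded.

Each orbit therefore contains a cloud at which all $\rho_i>0$ and the $2N$ numbers $|x_i|$, $2|x_i|$ are positive and distinct. We work at this cloud.

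Let $A_\tau$ be the pullback of $A$ by $e^{\tau B}$. Its components at point $i$ are

$$
\big(A^x,\ A^\rho,\ A^\theta-\tau A^x\big)\quad\text{evaluated at }(x_i,\rho_i,\theta_i+\tau x_i).
$$

Its Taylor coefficients of positive order in $\tau$ are multiples of iterated brackets of $B$ with $A$, so they lie in $\mathfrak I$.

Suppose that the covector $\sum_i(a_i\,\mathrm dx_i+a_i'\,\mathrm d\rho_i+a_i''\,\mathrm d\theta_i)$ annihilates $\mathfrak I$. Its pairing with $A_\tau$ is then constant in $\tau$. We use Eq. (B1) and the linear independence of the functions $\tau^ke^{\mathrm i\omega\tau}$:

1. The term $\tau\cos(\theta_i+\tau x_i)$ gives $s\rho_ia_i''=0$.
2. The frequency $2|x_i|$ then gives $(b-1)\rho_ia_i'=0$.
3. The frequency $|x_i|$ then gives $s\rho_ia_i=0$.

The covector is zero, which proves (a).

**Part (b).** Put $q=x/\rho$, $\ell=\log\rho$ and $\chi=\cos\theta$. Both $B$ and $E$ preserve $q$. Along $A$,

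$$
\dot q=\chi(s-rq^2)-q\big(s-b+(b-1)\chi^2\big),\qquad \dot\ell=rq\chi-b+(b-1)\chi^2. \tag{B2}
$$

At $q=q_*$, the first equation becomes

$$
\dot q=q_*(1-\chi)\big[(b-1)(1+\chi)-(s-1)\big]\le0,
$$

because $2(b-1)\le s-1$. The case $q=-q_*$ is symmetric, and the origin is fixed. Thus the vector field in Eq. (5) never points out of $\overline\Omega$, and $\overline\Omega$ is forward invariant. Since $\varphi_t$ is a homeomorphism, its interior $\Omega$ is forward invariant too. Surfaces that are crossed in only one direction were used in a similar way to bound the deterministic attractor in [21].

**Part (c).** Let $\mathcal A_t$ be the closure, under locally uniform convergence, of the set of maps $\varphi_t$ obtained from continuous paths $h$ with $h_0=0$. Wiener measure has full support, so every neighborhood of a map in $\mathcal A_t$ has positive probability. Also, $\mathcal A_t\circ\mathcal A_{t'}\subset\mathcal A_{t+t'}$.

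For $t,\lambda>0$ and $\tau,\tau'\ge0$,

$$
\lambda\,e^{\tau'B}e^{tA}e^{\tau B}\in\mathcal A_t. \tag{B3}
$$

To obtain this map from Eq. (5), fix $h_t=\log\lambda$. Let the integral of $e^h$ tend to $\tau$ on a shrinking initial interval, to $\tau'$ on a shrinking final interval, and to zero in between.

Let $\Sigma_t$ be the support of the law of $X_t$. By the Markov property, each map in $\mathcal A_{t'}$ sends $\Sigma_t$ into $\Sigma_{t+t'}$. By (a), clouds with rationally independent $x_1,\dots,x_N$ are dense in $\Sigma_t$ for $t>0$.

Let $\Theta$ rotate each point about the $x$-axis by its own prescribed angle. For such a cloud $X$, Kronecker's theorem shows that $\Theta X$ is a limit of clouds $e^{\tau B}X$ with $\tau\ge0$. By Eq. (B3) and continuity,

$$
\lambda\,e^{t'A}\Theta(\Sigma_t)\subset\Sigma_{t+t'}\qquad(t,t',\lambda>0).
$$

Iterate this inclusion with short steps $t'$, resetting the angles before each step. Since supports are closed, we may pass to the limit. Each point can then follow Eq. (B2) with its own piecewise constant control $\chi\in[-1,1]$. The last reset prescribes the final angles, and a common dilation remains free.

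Start at time $1$ from a cloud in $\Sigma_1$ with all $\rho_i>0$. Since $s>b$, the control $\chi=0$ brings $q$ into $(-q_*,q_*)$. On this interval, $\dot q>0$ for $\chi=1$ and $\dot q<0$ for $\chi=-1$. Each point can thus reach $q=0$, and go from there to its target value of $q$, in finite time.

Between these two maneuvers, the point can wait at $q=0$. The control $\chi=0$ holds it there with $\dot\ell=-b$. Rapid alternation of $\chi=\pm1$ holds it there, in the limit, with $\dot\ell=-1$.

For a large total time $t$, each final $\ell_i$ can therefore be chosen independently in $[-bt+C,\,-t-C]$, where $C$ does not depend on $t$. The length of this interval tends to infinity. Hence all the target differences $\ell_i-\ell_j$ are attained for every sufficiently large $t$. A common dilation and the last reset give $p\in\Sigma_t$. ∎

## Appendix C: Tipping times of an infinite ensemble

We prove Theorem 4. Let $\nu_t$ be the image of $\mu_0$ under the $Y$-flow of Eq. (5), and put

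$$
F_j(t,v)=\int\psi_j(e^vY)\,\nu_t(\mathrm dY).
$$

This function is analytic in $v$, and it and all its $v$-derivatives are $C^1$ in $(t,v)$. We have

$$
m_j(t)=F_j(t,h_t),\qquad \int E\psi_j\,\mathrm d\mu_t=\partial_vF_j(t,h_t).
$$

As $v\to-\infty$, $F_j(t,v)$ tends to $\psi_j(0)$. By the assumption on the grid, these limits are distinct.

**Part (i).** Call $c$ *bad* if, for some $j$ and $t$, we have $c=m_j(t)$ and $H(t,h_t)=0$, where $H$ is either $\partial_vF_j$ or $F_j-F_k$ with $k\ne j$. We show that the bad values almost surely form a null set.

If $H(t,\cdot)$ vanishes identically, the limits at $-\infty$ force $H=\partial_vF_j$ and $c=\psi_j(0)$. This gives finitely many values. Otherwise, by analyticity, $\partial_v^iH=0\ne\partial_v^{i+1}H$ at $(t,h_t)$ for some $i\ge0$. By the implicit function theorem, all such points are covered by countably many $C^1$ graphs $v=g(t)$.

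Almost surely, the set $\{t:h_t=g(t)\}$ is null simultaneously for all $C^1$ functions $g$. Indeed, at a density point of this set, $h$ would have a finite approximate derivative. By Brownian scaling this has probability zero at each fixed time, and Fubini's theorem applies.

On this null set, $m_j$ agrees with the $C^1$ function $F_j(t,g(t))$, so its values form a null set. By Fubini's theorem again, almost every $c$ is almost surely not bad. Fix such a $c$.

At each time in $Z$, exactly one $m_j$ now equals $c$, and $\partial_vF_j\ne0$. Nearby, the level set $F_j=c$ is a graph $v=g(t)$. The difference $m_j-c$ is the product of

$$
\xi_t=\big(h_t-g(t)\big)/\sigma
$$

and a continuous nonzero factor, which equals $\sigma\partial_vF_j$ at the zeros of $\xi$.

These graphs can be taken from a countable family of adapted processes. Fix a rational time $u$, an interval $J$ with rational endpoints, and an integer $k\ge1$. If $F_j(u,\cdot)-c$ has exactly one zero in $J$ and this zero is simple, continue it by

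$$
g'=-\partial_tF_j/\partial_vF_j.
$$

Hold $g$ constant from the first time at which $|g'|$ or $1/|\partial_vF_j|$ is at least $k$. If there is no such zero, put $g=0$.

Each resulting $\xi$ satisfies the hypotheses of Lemma 3. These processes replace the charts in the proof of Theorem 1, and Step 3 applies as before. Every time in $Z$ is of the Brownian kind, so no tipping time is isolated.

**Part (ii).** Let $R(\nu_t)>0$ be the root-mean-square radius of $\nu_t$. The normalized masses are $F_j\big(t,\log(R_0/R(\nu_t))\big)$, and they are $C^1$ in $t$. By the theorems of Sard and Fubini, almost every $c$ is almost surely a regular value of all of them. Each then takes the value $c$ only finitely often in $T$.

**Part (iii).** The eigenvector of $A$ with the largest eigenvalue is $\mathbf e=(q_*,1,0)$. The corresponding spectral projection is

$$
\Pi X=\eta(X)\,\mathbf e,\qquad \eta(X)=\frac{rq_*x+sy}{rq_*^2+s}.
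$$

It is the limit of positive multiples of $e^{tA}$ as $t\to\infty$. Note also that $e^{\tau B}(\lambda X)=\lambda e^{\lambda\tau B}X$. By Eq. (B3), any finite composition of maps $\lambda e^{\tau'B}\Pi e^{\tau B}$ is therefore approximated, to any prescribed accuracy on a compact set, by members of $\mathcal A_t$ for all large $t$.

The law of $\eta$ under $\mu_0$ has no atoms. This is clear if $\mu_0$ has a density. For a diffuse sample measure it holds almost surely, because $\pi_2$ has a density and so two independent draws have different values of $\eta$.

First apply $\Pi$. On the line $\mathbb R\mathbf e$, the map $\lambda\Pi e^{\tau B}$ acts by

$$
\eta\mapsto\lambda\eta\,\big[1-\kappa\big(1-\cos(\tau q_*\eta)\big)\big],\qquad \kappa=\frac{s}{rq_*^2+s}.
$$

With $\varepsilon=\kappa\tau^2q_*^2/2$ and $\lambda=1+\varepsilon$, this is $\eta\mapsto\eta+\varepsilon(\eta-\eta^3)+O(\varepsilon^2)$. Its iterates approximate the flow of $\dot\eta=\eta-\eta^3$, which takes every nonzero point to $\pm1$.

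After finitely many iterations and a dilation, $|\eta|$ is as close as we wish to the radius of the given circle, outside a set of arbitrarily small mass. The maps used are nonconstant and analytic, so the law of $\eta$ still has no atoms.

Now apply $e^{\tau'B}$. The polar angle in the $(y,z)$-plane becomes $\tau'q_*\eta+\pi\mathbf 1\{\eta<0\}$. By Wiener's lemma, the squared modulus of the Fourier transform of an atomless finite signed measure has Cesàro mean zero. Hence there is a sequence $\tau'\to\infty$ along which all nonconstant Fourier modes of the angular law tend to zero. The projected measure can thus be made arbitrarily close, in the weak topology, to the uniform measure on the circle.

Since no mass of the circle is exactly at threshold, the complex at time $t_1$ has a hole with positive probability for all large $t_1$.

Finally, the map $\lambda e^{(t_2-t_1)A}$ with small $\lambda$ brings the measure arbitrarily close to $\delta_0$. We may assume that $c$ differs from every $\psi_j(0)$. The retained boxes are then those whose centers lie in a disk about the origin. They are consecutive in each row, so their union has no hole.

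With positive probability, $\beta_1$ therefore differs at $t_1$ and $t_2$. On this event there is a tipping time in $T$, and part (i) gives $\Lambda>0$. ∎
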